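\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Alphabet almost simple neighbour transitive codes]
{A short proof of the characterisation of alphabet almost simple
neighbour transitive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code in a Hamming graph is $X$-neighbour transitive if the code and its set of
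neighbours are both orbits of the group $X$ of graph automorphisms. Gillespie and Praeger
characterised those codes of this kind which have minimum distance at least $3$, and for
which $X$ is unfaithful on entries and induces an almost simple group on the alphabet. Up
to equivalence, such a code is a product of repetition codes, or a disjoint union of
translates of an explicit neighbour transitive frequency permutation array. We give a short
proof of this theorem, based on the fact that the stabiliser of a codeword has just two
orbits on pairs consisting of an entry and a letter. Beyond elementary group theory, the
proof uses only Burnside's theorem and the list of almost simple $2$-transitive groups. It
also shows that for $A_6$ and $M_{12}$, and for no other group, the number of repetition
factors can differ from the number of simple factors in the socle of the kernel on entries.
\end{abstract}

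\maketitle

\section{Introduction}

Let $M=\{1,\ldots,m\}$ be a set of \emph{entries} and $Q=\{1,\ldots,q\}$ an
\emph{alphabet}, where $m,q\geq2$. The vertices of the Hamming graph $\Gamma=H(m,q)$ are
the words in $Q^m$, two words being adjacent when they disagree in a single entry. We have
$\Aut(\Gamma)=B\rtimes L$, where the base group $B\cong S_q^m$ permutes the letters in each
entry and the top group $L\cong S_m$ permutes the entries. A \emph{code} is a set $C$ of
vertices, and its images under $\Aut(\Gamma)$ are the codes \emph{equivalent} to it. Its
\emph{minimum distance} $\delta$ is the least distance between two of its members.

Write $C_1$ for the set of vertices at distance exactly $1$ from $C$. If $C$ and $C_1$ are
orbits of a group $X\leq\Aut(\Gamma)$, then $C$ is called \emph{$X$-neighbour transitive},
or just \emph{neighbour transitive}. The stabiliser in $X$ of an entry $i$ induces a group
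$X_i^Q\leq S_q$ on the letters in that entry. An $X$-neighbour transitive code is
\emph{alphabet almost simple} if $X$ is transitive on $M$, and $X_1^Q$ is $2$-transitive
with non-abelian simple socle. (The \emph{socle} $\soc(G)$ of a finite group $G$ is the
product of its minimal normal subgroups.) A code in which every codeword uses each letter
exactly $m/q$ times is a \emph{frequency permutation array}.

The codes that we meet are assembled from the \emph{repetition code} $\Rep(k,q)$, which
consists of the $q$ constant words of length $k$, and from the \emph{permutation code} and
the \emph{twisted permutation code}
\[
C(T)=\{w(t):t\in T\},\qquad C(T,T^\tau)=\{(w(t),w(t^\tau)):t\in T\}.
\]
Here $T\leq S_q$, $\tau\in\Aut(T)$ and $w(t)=(1^t,\ldots,q^t)$. They are assembled by
concatenation: for any code $C$, put
\[
\Prod_n(C)=\{(\beta_1,\ldots,\beta_n):\beta_1,\ldots,\beta_n\in C\},\qquad
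\Rep_p(C)=\{(\underbrace{\beta,\ldots,\beta}_{p}):\beta\in C\}.
\]
Our purpose is to give a short proof of the following theorem of Gillespie and Praeger.

\begin{theorem}\label{main}
Suppose that a code $C$ in $H(m,q)$ with $\delta\geq3$ is alphabet almost simple
$X$-neighbour transitive, and that $K:=X\cap B$ is non-trivial. Put $T=\soc(X_1^Q)$, and
let $\Delta$ be any $\soc(K)$-orbit in $C$. Then $\soc(K)\cong T^\ell$ for some $\ell$, and
up to equivalence one of the following holds.
\begin{itemize}
\item[(i)] $C=\Delta=\Prod_n(\Rep(k,q))$ with $m=nk$. Here either $n=\ell$, or $n=2\ell$
and $(T,q)$ is $(A_6,6)$ or $(M_{12},12)$.
\item[(ii)] $\Delta=\Prod_\ell(\Rep_p(C(T)))$ with $m=\ell pq$.
\item[(iii)] $\Delta=\Prod_\ell(\Rep_p(C(T,T^\tau)))$ with $m=2\ell pq$. Here $(T,q)$ is
listed in Table~\ref{table1}, and $\tau$ is an automorphism of $T$ of order $2$ that is not
induced by an element of $S_q$.
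\end{itemize}
In all cases $\Delta$ is neighbour transitive, and its distinct $X$-translates partition
$C$. In cases (ii) and (iii), both $\Delta$ and $C$ are frequency permutation arrays.
\end{theorem}

This is \cite[Thm.~1.1]{GP}, with the three descriptions \cite[(7.4)--(7.6)]{GP} written
out. The alternative $n=2\ell$ in (i) is a small correction, which we explain in
Section~\ref{secex}. Section~\ref{secprelim} sets up an action of $\Aut(\Gamma)$ on
$M\times Q$ and states the facts about $2$-transitive groups that we need. In
Section~\ref{secsoc} we determine $\soc(K)$ and obtain from it an $X$-invariant partition
of $M\times Q$. In Section~\ref{secblocks} we find $\Delta$ by intersecting a codeword with
the parts of this partition, and Section~\ref{secproof} completes the proof. First we
compare the argument with earlier work.

\subsection{Earlier work}
Theorem~\ref{main} goes back to Gillespie's thesis \cite{thesis}. The structural results
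behind it were used by Gillespie and Hawtin \cite{GH} to classify the alphabet almost simple
$2$-neighbour transitive codes with $\delta\geq3$, and the theorem is discussed in the survey
of Hawtin and Praeger \cite[Thm.~5.5.10]{HP}. We know of no approach to it other than that
of \cite{thesis,GP}.

The proof in \cite{GP} has two main stages. The first determines $\soc(K)$, using an
embedding theorem of Praeger and Schneider \cite{PS}, the Schreier conjecture and Scott's
Lemma \cite{scott}. The second develops a theory of projections of neighbour transitive
codes, shows by computing a normaliser that certain projections of $C$ are diagonally
neighbour transitive, and then applies the classification of such codes from \cite{diagnt}.

\subsection{The present proof}
None of these tools is used here. We find $\soc(K)$ by examining one minimal normal
subgroup of $K$ in one entry (Proposition~\ref{socle}). The projections, the normaliser and
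the classification in \cite{diagnt} are replaced by a single observation. If a group with two
orbits preserves a partition, then either each part lies inside an orbit, or the group is
transitive on the parts (Proposition~\ref{dichotomy}). These two alternatives give the
repetition codes and the frequency permutation arrays respectively. As in \cite{GP}, we rely
on the list of almost simple $2$-transitive groups, which is the source of the table in the
statement of the theorem.

Several ingredients are not new, although we prove them for completeness. The plan of
working with $\soc(K)$, the normalisation in Lemma~\ref{normalform} and the reordering of
entries in Lemma~\ref{balanced} follow \cite{GP}. Lemma~\ref{twoorbits} restates known facts;
see \cite{GGP} and \cite[Lem.~2.7]{GP}. Proposition~\ref{socle} uses standard reasoning about
minimal normal subgroups, and it is classical that the fixed points of a point stabiliser
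form a block. The idea of comparing a codeword, regarded as a set, with a system of
imprimitivity was used by Liebler and Praeger \cite{LP} for codes in Johnson graphs. Twisted
permutation codes are due to Gillespie, Praeger and Spiga \cite{twisted}.

\section{Definitions and Preliminaries}\label{secprelim}

An element $x=(h_1,\ldots,h_m)\sigma$ of $B\rtimes L$ sends a vertex $\alpha$ to the vertex
which has the letter $\alpha_i^{h_i}$ in entry $i^\sigma$, for each $i$. For
$X\leq\Aut(\Gamma)$, let $X_i$ be the stabiliser of the entry $i$, and let
$\varphi_i:X_i\to S_q$ be the homomorphism $x\mapsto h_i$. Thus $X_i^Q=\varphi_i(X_i)$. If
$x\in X$ maps the entry $1$ to $i$, then $X_i^Q=h_1^{-1}X_1^Qh_1$. The group $K=X\cap B$ is
the kernel of $X$ on $M$, so it is normal in $X$ and lies in every $X_i$.

The hypotheses of Theorem~\ref{main} are unaffected if $(C,X,\Delta)$ is replaced by
$(C^y,y^{-1}Xy,\Delta^y)$ with $y\in\Aut(\Gamma)$. The phrase ``up to equivalence'' refers
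to such replacements.

\subsection{Codewords as sets}
Put $\Omega=M\times Q$ and $Q_i=\{i\}\times Q$. The group $\Aut(\Gamma)$ acts on $\Omega$ by
\[
(i,a)^x=(i^\sigma,a^{h_i}).
\]
We identify a vertex $\alpha$ with the subset $\{(i,\alpha_i):i\in M\}$ of $\Omega$. This
identification respects the two actions. We write $\Gamma_1(\alpha)$ for the set of vertices
adjacent to $\alpha$.

\begin{lemma}\label{twoorbits}
Suppose that $C$ is $X$-neighbour transitive with $\delta\geq3$, and let $\alpha\in C$.
\begin{itemize}
\item[(i)] The orbits of $X_\alpha$ on $\Omega$ are $\alpha$ and $\Omega\setminus\alpha$.
\item[(ii)] If $N\unlhd X$, then $\alpha^N$ is $NX_\alpha$-neighbour transitive, and its
distinct $X$-translates partition $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta\geq3$, each vertex of $\Gamma_1(\alpha)$ lies in $C_1$ and is adjacent to no
codeword except $\alpha$. So any one of these vertices is mapped to any other by an element
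of $X$, and that element fixes $\alpha$. Thus $X_\alpha$ is transitive on
$\Gamma_1(\alpha)$.

(i) Sending $\nu\in\Gamma_1(\alpha)$ to the unique point of $\nu\setminus\alpha$ gives a
bijection $\Gamma_1(\alpha)\to\Omega\setminus\alpha$ which commutes with $X_\alpha$. Hence
$X_\alpha$ is transitive on $\Omega\setminus\alpha$, and therefore on $M$. As $\alpha$ has
exactly one point in each $Q_i$, the group $X_\alpha$ is also transitive on $\alpha$.

(ii) We have $(\alpha^N)^x=(\alpha^x)^N$ for $x\in X$. So the translates of $\alpha^N$ are
the $N$-orbits in $C$, and $\alpha^N$ is an orbit of $NX_\alpha$. Its set of neighbours is
$\bigcup_{g\in N}\Gamma_1(\alpha)^g$, which is also an orbit of $NX_\alpha$, by the first
paragraph.
\end{proof}

\subsection{Almost simple $2$-transitive groups}
Let $G\leq S_q$ be $2$-transitive with non-abelian simple socle $T$. Then $C_G(T)=1$, so $T$
is the only minimal normal subgroup of any group between $T$ and $G$. Let $A\leq\Aut(T)$ be
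the group of automorphisms induced by $N_{S_q}(T)$.

The next statement contains everything that we quote in proving Theorem~\ref{main}.
Part (i) is due to Burnside \cite[Thm.~4.1B]{DM}. Part (ii) is read from the classification
of the finite $2$-transitive groups \cite[Table~7.4]{cameron}; see also
\cite[Sec.~4]{twisted}, and in particular \cite[Rem.~4.1]{twisted} for the involution.

\begin{theorem}\label{quoted}
\begin{itemize}
\item[(i)] The group $T$ is transitive on $Q$, but not regular.
\item[(ii)] Either $A=\Aut(T)$, or $(T,q)$ is listed in Table~\ref{table1},
$|\Aut(T):A|=2$, and $\Aut(T)\setminus A$ contains an involution. In line $6$ of the table,
$Q$ is the point set of a projective space, and the automorphisms outside $A$ map point
stabilisers to hyperplane stabilisers.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\hline\hline
Line & $T$ & $q$\\
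\hline
1 & $A_6$ & $6$\\
2 & $\PSL(2,11)$ & $11$\\
3 & $M_{12}$ & $12$\\
4 & $A_7$ & $15$\\
5 & $HS$ & $176$\\
6 & $\PSL(d,r)$, $d\geq3$ & $(r^d-1)/(r-1)$\\
\hline
\end{tabular}
\medskip
\caption{The socles $T$ for which $A\neq\Aut(T)$.}\label{table1}
\end{table}

When $A\neq\Aut(T)$ we fix an involution $\tau\in\Aut(T)\setminus A$. When $A=\Aut(T)$, the
alternatives below that involve $\tau$ do not arise.

\begin{lemma}\label{fixedletters}
For $a\in Q$, the stabiliser $T_a$ fixes no letter except $a$, and $(T_a)^\tau$ fixes no
letter at all.
\end{lemma}

\begin{proof}
The group $G_a$ normalises $T_a$ and is transitive on $Q\setminus\{a\}$. So if $T_a$ fixed a
second letter it would fix them all, and $T$ would be regular.

Suppose that $(T_a)^\tau$ fixes $b$. Then $(T_a)^\tau=T_b$, as these groups have the same
order. Hence $h:a^t\mapsto b^{t^\tau}$ $(t\in T)$ is a well defined permutation of $Q$. It
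satisfies $th=ht^\tau$ for all $t\in T$, so $\tau\in A$, a contradiction.
\end{proof}

\section{The Structure of $\soc(K)$}\label{secsoc}

From here to the end of Section~\ref{secproof} we assume the hypotheses of
Theorem~\ref{main}, and we put $G=X_1^Q$ and $S=\soc(K)$. Note that $S\unlhd X$. Since $X$ is
transitive on $M$, each $X_i^Q$ is conjugate to $G$ in $S_q$, so its socle $T^{(i)}$ is
conjugate to $T$. Let $D_1,\ldots,D_\ell$ be the minimal normal subgroups of $K$, and call
\[
J_u=\{i\in M:\varphi_i(D_u)\neq1\}
\]
the \emph{support} of $D_u$.

\begin{proposition}\label{socle}
For $i\in J_u$, the map $\varphi_i$ restricts to an isomorphism $D_u\to T^{(i)}$. The sets
$J_1,\ldots,J_\ell$ form an $X$-invariant partition of $M$, and
$S=D_1\times\cdots\times D_\ell\cong T^\ell$.
\end{proposition}

\begin{proof}
Let $i\in J_u$. The minimality of $D_u$ gives $D_u\cap\ker\varphi_i=1$, so $\varphi_i$ maps
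$D_u$ isomorphically onto a minimal normal subgroup of $\varphi_i(K)$. Now $\varphi_i(K)$ is
a non-trivial normal subgroup of $X_i^Q$. It therefore contains $T^{(i)}$, and has no other
minimal normal subgroup. Thus $\varphi_i(D_u)=T^{(i)}$.

Distinct minimal normal subgroups commute, whereas $T^{(i)}$ is non-abelian. So no entry
lies in two of the supports, and the product of the $D_u$ is direct. The group $X$ permutes
the $D_u$ by conjugation, and permutes their supports correspondingly. The union of the
supports is non-empty because $K\neq1$, so by transitivity it is $M$.
\end{proof}

\begin{lemma}\label{normalform}
Up to equivalence, there are isomorphisms $\theta_u:T\to D_u$ and automorphisms
$\psi_i\in\{1,\tau\}$ such that
\begin{equation}\label{action}
\varphi_i(\theta_u(t))=t^{\psi_i}\qquad(1\leq u\leq\ell,\ i\in J_u,\ t\in T),
\end{equation}
and such that each $J_u$ contains an entry $i$ with $\psi_i=1$.
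\end{lemma}

\begin{proof}
Conjugation by $(g_1,\ldots,g_m)\in B$ conjugates the action in entry $i$ by $g_i$. So we may
assume that $T^{(i)}=T$ for all $i$. Choose $j\in J_u$, and let $\theta_u$ be the inverse of
$\varphi_j:D_u\to T$. Then \eqref{action} defines automorphisms $\psi_i$ of $T$ for
$i\in J_u$, with $\psi_j=1$. A second conjugation, this time with each $g_i\in N_{S_q}(T)$,
replaces each $\psi_i$ by any desired element of the coset $\psi_iA$. By
Theorem~\ref{quoted}(ii), this coset contains $1$ or $\tau$.
\end{proof}

We assume from now on that this normalisation has been made.

\begin{definition}
A \emph{cell} is a non-empty set of the form $\{i\in J_u:\psi_i=\psi\}$, where
$1\leq u\leq\ell$ and $\psi\in\{1,\tau\}$. We write $\mathcal E$ for the partition of
$\Omega$ into the sets $I\times\{a\}$, where $I$ is a cell and $a\in Q$.
\end{definition}

\begin{lemma}\label{invariant}
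If $i$ lies in the cell $I$ and $a\in Q$, then the set of points of $\Omega$ fixed by
$S_{(i,a)}$ is $I\times\{a\}$. Consequently $X$ preserves $\mathcal E$ and permutes the cells.
\end{lemma}

\begin{proof}
Let $I\subseteq J_u$. The group $S_{(i,a)}$ is the product of $\theta_u((T_a)^{\psi_i})$ and
all the $D_v$ with $v\neq u$. Since $\tau^2=1$, it follows from \eqref{action} that
\[
\varphi_j(S_{(i,a)})=
\begin{cases}
T_a&\text{if }j\in I,\\
(T_a)^\tau&\text{if }j\in J_u\setminus I,\\
T&\text{if }j\notin J_u.
\end{cases}
\]
Lemma~\ref{fixedletters} and the transitivity of $T$ now give the first assertion. As
$S\unlhd X$, an element $x\in X$ maps the fixed set of $S_\omega$ onto that of
$S_{\omega^x}$, for each $\omega\in\Omega$. This gives the second.
\end{proof}

Because $X$ is transitive on $M$, all cells have the same size $k$, and all the $J_u$ consist
of the same number $s\in\{1,2\}$ of cells. Thus $m=s\ell k$. If $s=1$ then every $\psi_i$ is
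trivial, while if $s=2$ then $(T,q)$ is listed in Table~\ref{table1}.

\section{The Building Blocks}\label{secblocks}

\begin{proposition}\label{dichotomy}
One of the following holds.
\begin{itemize}
\item[(a)] Every codeword is constant on every cell.
\item[(b)] There is an integer $p$ such that $k=pq$, and every codeword uses each letter
exactly $p$ times on every cell.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that some $\alpha\in C$ is not constant on some cell. Then some $E\in\mathcal E$
meets both $\alpha$ and $\Omega\setminus\alpha$. These are the two orbits of $X_\alpha$, so
the images of $E$ under $X_\alpha$ cover $\Omega$. By Lemma~\ref{invariant} these images are
parts of $\mathcal E$, and hence they are all of the parts. Therefore every part meets
$\alpha$ in the same number $p$ of points. Since $X$ preserves $\mathcal E$ and is transitive
on $C$, every part meets every codeword in $p$ points. This is (b).
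\end{proof}

We now fix $\alpha\in\Delta$, so that $\Delta=\alpha^S$, and treat the two alternatives in
turn.

\begin{lemma}\label{constant}
If Proposition~\ref{dichotomy}(a) holds, then so does Theorem~\ref{main}(i), with $n=s\ell$.
\end{lemma}

\begin{proof}
Let $P$ be the set of all vertices that are constant on every cell. Then
$\Delta\subseteq C\subseteq P$, and a permutation of the entries turns $P$ into
$\Prod_{s\ell}(\Rep(k,q))$. The $D_u$ have disjoint supports. So to prove that $\Delta=P$, it
suffices to show that the images of $\alpha$ under $D=D_u$ take all $q^s$ possible values on
the $s$ cells of $J_u$. If $s=1$, this is the transitivity of $T$.

Let $s=2$, and let $I,I'$ be the cells of $J_u$. Choose $i\in I$ and $j\in I'$, and put
$a=\alpha_i$, $\omega=(i,a)$ and $\omega'=(j,\alpha_j)$. The group $Y=X_\alpha\cap X_j$ fixes
$\omega'$, and by Lemma~\ref{twoorbits}(i) it is transitive on $Q_j\setminus\{\omega'\}$. It
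preserves $J_u$ and $I'$, hence also $I$, and hence also
$\alpha\cap(I\times Q)=I\times\{a\}$. So $Y$ normalises $D$, and also $D_\omega$, which is the
pointwise stabiliser of $I\times\{a\}$ in $D$. It follows that the $D_\omega$-orbit of
$\omega'$ is $Y$-invariant, and so equals $\{\omega'\}$ or $Q_j$. But
$\varphi_j(D_\omega)=(T_a)^\tau$ fixes no letter, by Lemma~\ref{fixedletters}. Thus
$D_\omega$ is transitive on $Q_j$, and $D$ is transitive on $Q_i\times Q_j$, as required.

For $s=2$ we have also shown that $q^2$ divides $|T|$ and that $(T_a)^\tau$ is transitive.
The first fact excludes lines $2$, $4$ and $5$ of Table~\ref{table1}, where $|T|$ is not
divisible by $11^2$, $5^2$ and $11^2$ respectively. The second excludes line $6$, where
$(T_a)^\tau$ preserves a hyperplane. Hence $(T,q)$ is $(A_6,6)$ or $(M_{12},12)$.
\end{proof}

\begin{lemma}\label{balanced}
If Proposition~\ref{dichotomy}(b) holds, then Theorem~\ref{main}(ii) holds when $s=1$, and
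Theorem~\ref{main}(iii) holds when $s=2$.
\end{lemma}

\begin{proof}
Each cell can be split into $p$ lists of $q$ entries, ordered so that $\alpha$ reads
$1,2,\ldots,q$ along each list. Permute the entries so that $J_1,\ldots,J_\ell$ follow one
another, and so that within each $J_u$ the lists follow one another. If $s=2$, take the lists
alternately from the two cells of $J_u$, starting with the cell on which $\psi_i=1$.

By \eqref{action}, the image of $\alpha$ under $\theta_1(t_1)\cdots\theta_\ell(t_\ell)$ now
consists, on $J_u$, of $p$ copies of $w(t_u)$ if $s=1$, and of $p$ copies of
$(w(t_u),w(t_u^\tau))$ if $s=2$. Letting $t_1,\ldots,t_\ell$ range independently over $T$, we
obtain $\Delta=\Prod_\ell(\Rep_p(C(T)))$ or $\Delta=\Prod_\ell(\Rep_p(C(T,T^\tau)))$
respectively.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Proposition~\ref{socle} gives $\soc(K)\cong T^\ell$. After the normalisation of
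Lemma~\ref{normalform}, one of the alternatives of Proposition~\ref{dichotomy} holds.
Alternative (a) leads to case (i), by Lemma~\ref{constant}. Alternative (b) leads to case
(ii) or (iii), by Lemma~\ref{balanced}. Under (b), every codeword of $C$ uses each letter
exactly $s\ell p$ times, and permuting the entries does not change this. So $C$ and $\Delta$
are then frequency permutation arrays. Finally, Lemma~\ref{twoorbits}(ii) with $N=\soc(K)$
shows that, in all cases, $\Delta$ is neighbour transitive and its distinct $X$-translates
partition $C$.\qed

\section{An Example}\label{secex}

We finish by showing that $n=2\ell$ does occur in Theorem~\ref{main}(i), for both of the
groups named there. The same pairs of actions give rise to exceptional cases in the study of
imprimitive groups of rank $3$ in \cite{rank3}.

\begin{example}\label{exceptional}
Let $(T,q)$ be $(A_6,6)$ or $(M_{12},12)$, and let $a\in Q$. Then $(T_a)^\tau$ is
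$2$-transitive on $Q$: it is $\PSL(2,5)$ on $6$ points or $M_{11}$ on $12$ points. For
$k\geq3$ let $C=\Prod_2(\Rep(k,q))$, which has minimum distance $k$. Put
\[
D=\{(\underbrace{t,\ldots,t}_{k},\underbrace{t^\tau,\ldots,t^\tau}_{k}):t\in T\}\leq B,
\]
and let $W\cong S_k\wr S_2$ be the stabiliser in $L$ of the partition of $M$ into its first
and second halves. Since $\tau^2=1$, the group $W$ normalises $D$. The group $X=DW$ preserves
$C$, is transitive on $M$, and has $X_1^Q=T$ and $K=D\cong T$.

The group $D$ is transitive on $C$, because $(T_a)^\tau$ is transitive on $Q$. The stabiliser
of the codeword $\alpha=(a,\ldots,a)$ contains $W$, which is transitive on $M$. It also
contains $D_\alpha$, which induces $(T_a)^\tau\cap T_a$ in the last entry, and this group is
transitive on $Q\setminus\{a\}$. So $X_\alpha$ is transitive on $\Gamma_1(\alpha)$, and $C$ is
$X$-neighbour transitive. Thus the hypotheses of Theorem~\ref{main} hold, with $\ell=1$ and
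$n=2$.
\end{example}

\begin{remark}
According to \cite[Prop.~6.1]{GP}, repetition codes do not arise when $s=2$. The argument
there uses the assertion that the image under $\tau$ of a point stabiliser has two orbits on
$Q$. This fails for $A_6$ and $M_{12}$, and Example~\ref{exceptional} shows that the
proposition needs these two exceptions. The list of codes in \cite[Thm.~1.1]{GP} is
nevertheless complete, provided that the number of factors in \cite[(7.4)]{GP} is not required
to equal the number of simple direct factors of $\soc(K)$.
\end{remark}

\end{document}
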